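# Conformal anomaly and off-diagonal anomalous dimensions in QCD to all loops at large $n_f$.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate off-diagonal elements of the minimal-subtraction anomalous dimension matrix of twist-two operators for arbitrary spins and an arbitrary number of loops $L$, in an expansion in the number of flavours. In the singlet sector we obtain the terms $n_f^{L-1}$ of the quark–quark, gluon–quark and gluon–gluon entries, for both parities. The gluon–quark entry contains two bubble chains, whose sum is given by Bernoulli numbers. In the non-singlet sector, where the terms $n_f^{L-1}$ are known, we derive the special conformal anomaly at order $1/n_f$ to all loops. It yields the terms $n_f^{L-2}$ from the forward anomalous dimensions and the $\beta$-function. The formulae reproduce known two- and three-loop values, and we give explicit four-loop examples.

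## 1. Introduction.

The scale dependence of distribution amplitudes and generalized parton distributions is set by the renormalization of twist-two operators, including their mixing with total derivatives. In the Gegenbauer basis the anomalous dimensions form a triangular matrix $\gamma_{jk}$. Its diagonal is known from inclusive scattering. The elements with $j>k$ start at two loops and need a separate calculation.

Müller showed that these elements follow from the special conformal anomaly at one loop fewer [1]. Belitsky and Müller used this to find the complete two-loop singlet matrix, first in the Abelian theory [2] and then in QCD [3]. Braun and Manashov recast the method as an exact symmetry at the critical point in $4-2\epsilon$ dimensions [4]. To our knowledge, the present status beyond two loops is as follows.

- In the non-singlet sector the two-loop anomaly [5] and the three-loop kernels [6,7] are known.
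- In the singlet sector the three-loop matrix is known only for parity-even operators with $j\le7$ [8].
- Beyond three loops, results for general spin cover only the highest power of $n_f$ in the non-singlet sector [9,10]. An extension to the next power was suggested in [10].

Here we obtain two further towers of terms, for all $j$, $k$ and $L$. The first is the coefficient of $n_f^{L-1}$ in the singlet entries $\gamma^{QQ}_{jk}$, $\gamma^{GQ}_{jk}$ and $\gamma^{GG}_{jk}$, Eqs. (29)–(31). The second is the coefficient of $n_f^{L-2}$ in the non-singlet matrix, Eq. (34). We do not determine $\gamma^{QG}_{jk}$ or the lower powers of $n_f$.

Section 2 fixes the notation. In section 3 we sum the bubble chain in the conformal Ward identity, and in section 4 we solve the commutator constraints. The required residues are computed in section 5 and converted to Gegenbauer moments in section 6. Section 7 contains the results and their checks, and section 8 the conclusion. An appendix reduces the three-loop term to harmonic sums.

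## 2. Preliminary remarks.

We use $a=\alpha_s/4\pi$, $T_F=1/2$, $d=4-2\epsilon=2\mu$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. We also write $\bar\alpha=1-\alpha$, $S_1(m)=\sum_{i=1}^m1/i$ and $J_j=(j+1)(j+2)$. Plus and minus components are projections on null vectors $n$ and $\bar n$ with $n\cdot\bar n=1$. All statements are identities between formal perturbative series.

The light-ray operators, with Wilson lines implied, are
$$
{\cal O}^Q=\bar q(z_1n)\,\Gamma\,q(z_2n),\qquad {\cal O}^G=F_{+\nu}(z_1n)F_{+\tau}(z_2n),
$$
where $\nu,\tau$ are transverse. The matrices $\Gamma=\gamma_+,\ \gamma_+\gamma_\nu,\ \gamma_+\gamma_{[\nu}\gamma_{\tau]}$ have rank $r=1,2,3$.

In the singlet sector, $r=1$ mixes with the trace of ${\cal O}^G$ (channel $V$, odd $j$), and $r=3$ with its antisymmetric part (channel $A$, even $j$). Thus channel $A$ is treated in Larin's scheme [11], with no finite renormalization.

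Local operators are generated by the polynomials
$$
P^\lambda_{jl}=(\partial_1+\partial_2)^l\,C_j^\lambda\Big(\frac{\partial_1-\partial_2}{\partial_1+\partial_2}\Big)
$$
at $z_i=0$. The standard basis is $P^{3/2}_{jl}{\cal O}^Q$ and $6P^{5/2}_{j-1,l-1}{\cal O}^G$. The renormalized operators obey $(M\,d/dM+\gamma)[{\cal O}]=0$, where $M$ is the scale. The matrix $\gamma_{jk}$ is independent of $l$ and vanishes for odd $j-k$. As in [8], the relative normalization is such that at one loop
$$
\gamma_j^{QG}=-\tfrac43n_fa\,\rho_j,\qquad \gamma^{GQ}_j=-4C_Fa\,\frac{p_j}{J_j},\qquad \rho_j=\frac{3p_j}{j(j+3)J_j},\tag{1}
$$
with $p^V_j=j^2+3j+4$ and $p_j^A=j(j+3)$ [3]. There is no gluon operator with $j=0$, and terms containing $\rho_0$ are omitted.

An operator acting on $z_1,z_2$ becomes a matrix in the basis $P^\lambda_{jl}$, and products keep their order. We need $z_+=z_1+z_2$, $z_{12}=z_1-z_2$ and the free special conformal generator
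$$
\mathbb S_\lambda=z_1^2\partial_1+z_2^2\partial_2+(\lambda+\tfrac12)z_+ .
$$
Each lowers $l$ by one. The differential equation and derivative formulae for $C_j^\lambda$ give
$$
\begin{gathered}
(\mathbb S_\lambda)_{jk}=(l-j)(l+j+2\lambda)\delta_{jk},\\
(z_+)_{jk}=2(l-j)\delta_{jk}-4(k+\lambda)\theta^e_{jk},\qquad (z_{12})_{jk}=4(k+\lambda)\theta^o_{jk}.
\end{gathered}\tag{2}
$$
Here $\theta^{e}$ and $\theta^o$ restrict $j-k$ to positive even and odd values. Any $l$-independent matrix $T$ therefore satisfies
$$
[\mathbb S_\lambda,T]_{jk}=-\omega_{jk}T_{jk},\qquad \omega_{jk}=(j-k)(j+k+2\lambda).\tag{3}
$$
A matrix given in the basis $\lambda$ is converted to the standard one by the Gegenbauer connection coefficients:
$$
R_\lambda[T]=\Lambda(\tfrac32,\lambda)\,T\,\Lambda(\lambda,\tfrac32),\qquad
\Lambda_{k+2m,k}(\lambda',\lambda)=\frac{(k+\lambda)(\lambda'-\lambda)_m(\lambda')_{k+m}}{m!\,(\lambda)_{k+m+1}} .\tag{4}
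$$

We rely on the following general result [4,5,12]. At $\epsilon=\epsilon_*=-\beta_0a-\beta_1a^2-\dots$, correlators of gauge-invariant operators are conformally covariant. The special conformal generator $\mathbb S$ of the renormalized operators is a power series in $a$, and
$$
[\mathbb S,\gamma]=0 .\tag{5}
$$
In minimal subtraction $\gamma$ does not depend on $\epsilon$, so (5) constrains the four-dimensional matrix. It is the critical-point form of the constraint in [3].

We expand in $1/n_f$ at fixed
$$
b=\tfrac23\,n_fa,\qquad \epsilon_*=b+O(1/n_f).
$$
At leading order, and with $M=1$, the bare coupling is $a_0=a\epsilon t/b$. Each quark bubble multiplies the transverse gluon propagator by $-t\,\Pi(\epsilon)(p^2)^{-\epsilon}$, where
$$
t=\frac{b}{\epsilon-b},\qquad \Pi(\epsilon)=\frac{6\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)} .\tag{6}
$$
Factors such as $(4\pi)^\epsilon$ only rescale $M$ and are dropped. With $s=b/\epsilon=t/(1+t)$, the chain sums are
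$$
Q_m(s)\equiv\sum_{n\ge1}n^m(-t)^n=-[s(1-s)\partial_s]^m s .\tag{7}
$$
Hence $Q_m$ is a polynomial of degree $m+1$, and $Q_m(1)=-\delta_{m0}$.

## 3. Renormalization of the Ward identity.

### 3.1. Summation of the chain.

Consider a correlator ${\cal G}$ of the non-singlet operator with colour-singlet probes at separated points, and let ${\cal G}_0$ be its free value. Poles and anomalous variations located at the probes belong to their own renormalization and are not displayed.

The $1/n_f$ correction is the exchange of one dressed gluon, which we sum by the method of [13]. By gauge invariance, the propagator with $n-1$ bubbles may be taken as
$$
D_{\nu\tau}(x-y)\propto\frac{\delta_{\nu\tau}}{[(x-y)^2]^{1-u}},\qquad u=n\epsilon .\tag{8}
$$
Write its contribution as $a_0(-t)^{n-1}\Phi(\epsilon,u)/u$. The function $\Phi=\sum_m\Phi_m(\epsilon)u^m$ includes the factor $\Pi^{u/\epsilon-1}$ and is regular at the origin. The ultraviolet residue has the form $\Phi_0=-\frac12h(\epsilon){\cal G}_0$, with an integral operator $h$.

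By (7), the sum over $n$ equals
$$
-\frac ab\sum_{n\ge1}\frac{(-t)^n}{n}\Phi(\epsilon,n\epsilon)
=-\frac{a}{2b}\int_0^b\frac{db'}{\epsilon-b'}\,h(\epsilon){\cal G}_0-\frac ab\sum_{m\ge1}\Phi_m(\epsilon)\,\epsilon^mQ_{m-1}(b/\epsilon).
$$
The last sum has no poles. The minimal counterterm is therefore $\frac{a}{2b}\int_0^b db'\,h(b')/(\epsilon-b')$. Applying $2a\partial_a$ to its simple pole gives $\gamma=a\,h(b)+O(n_f^{-2})$.

After this subtraction we may set $\epsilon=b$. Only $m=1$ survives, and
$$
{\cal G}={\cal G}_0+a\Phi_1-X{\cal G}_0,\tag{9}
$$
$$
X=\frac{a}{2b}\int_0^bdb'\,\frac{h(b)-h(b')}{b-b'}=\frac a2\sum_{m\ge1}S_1(m)\,h^{(m)}b^{m-1},\tag{10}
$$
where $h(b)=\sum_m h^{(m)}b^m$.

### 3.2. Special conformal Ward identity.

Quarks in an external gauge field of dimension one are conformally invariant in any $d$, and so is the Wilson line. The symmetry is thus broken only by the propagator (8).

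Apply the generator $x_-(x\cdot\partial+1)-\frac12x^2\,\bar n\cdot\partial+\text{(spin term)}$ to both ends of (8). The orbital part gives $u\,(x_-+y_-)D_{\nu\tau}$. The spin part is proportional to $(\bar n_\nu\partial_\tau-\bar n_\tau\partial_\nu)[(x-y)^2]^u$, which is a pure gauge.

Let $\Phi^-$ denote $\Phi$ with the extra weight $x_-+y_-$ on the gluon line; such weighted graphs were used at fixed order in [3,5]. With ${\cal K}$ the generator acting on the probes, we have for every $u$
$$
(\mathbb S_{3/2-\epsilon}+{\cal K})\,\Phi(\epsilon,u)=u\,\Phi^-(\epsilon,u).\tag{11}
$$
The terms of order $u^0$ and $u^1$ read
$$
[\mathbb S_{3/2-\epsilon},h(\epsilon)]=0,\qquad
(\mathbb S_{3/2-\epsilon}+{\cal K})\Phi_1=\Phi^-(\epsilon,0)\equiv-\tfrac12h^-(\epsilon){\cal G}_0 .\tag{12}
$$
Inserting (12) into (9), we find $(\mathbb S+{\cal K}){\cal G}=0$ with
$$
\mathbb S=\mathbb S_\lambda+\tfrac a2h^-(b)+[\mathbb S_\lambda,X]+O(n_f^{-2}),\qquad \lambda=\tfrac32-\epsilon_* .\tag{13}
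$$
In the correction terms, the difference between $\epsilon_*$ and $b$ is of higher order.

## 4. Commutator constraints.

### 4.1. Non-singlet sector.

By (5) and (13), $\tilde\gamma=e^X\gamma e^{-X}$ commutes with $\mathbb S_\lambda+\frac a2h^-$ up to $O(n_f^{-3})$. Since $X$ is triangular, the diagonal of $\tilde\gamma$ consists of the forward anomalous dimensions $\gamma_j$.

By (12), $h$ is diagonal in the basis $\lambda$ to the accuracy needed. Call its eigenvalues $h_j$. Equation (3) then gives, for $j>k$,
$$
\tilde\gamma_{jk}=-\frac{a^2}{2}\,\frac{(h_j-h_k)\,h^-_{jk}}{\omega_{jk}},\qquad \gamma=\tilde\gamma+a[h,X]+O(n_f^{-3}).\tag{14}
$$

### 4.2. Singlet sector.

A one-particle irreducible graph with $L\ge2$ loops has at most $L-1$ quark loops. At $n_f=\infty$ the anomalous dimensions are therefore one-loop exact, and
$$
[{\cal O}^G_j]=\frac{{\cal O}^G_{j,\rm bare}}{1-b/\epsilon},\qquad
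[{\cal O}^Q_j]={\cal O}^Q_{j,\rm bare}-\frac b\epsilon\,\rho_j[{\cal O}^G_j].\tag{15}
$$
Introduce ${\cal O}^-_j=[{\cal O}^Q_j]+\rho_j[{\cal O}^G_j]$ and ${\cal O}^+_j=[{\cal O}^G_j]$. In this basis the leading matrix is $\gamma_{[0]}={\rm diag}(0,2b)$, independently of $j$.

At $\epsilon=b$, Eq. (15) shows that ${\cal O}^-$ is the bare quark operator. It therefore transforms with $\mathbb S_{3/2-b}$. The operator ${\cal O}^+$ is bilinear in a Gaussian field strength of dimension two, so it transforms with $\mathbb S_{5/2}$. Hence $\mathbb S_{[0]}={\rm diag}(\mathbb S_{3/2-b},\mathbb S_{5/2})$.

At order $1/n_f$, Eq. (5) becomes
$$
[\mathbb S_{[0]},\gamma_{[1]}]+[\mathbb S_{[1]},\gamma_{[0]}]=0 .
$$
The unknown anomaly $\mathbb S_{[1]}$ drops out of the two diagonal blocks, because $\gamma_{[0]}$ is a constant on each. With $\rho={\rm diag}\,\rho_j$, Eq. (3) implies
$$
\begin{aligned}
\gamma^{--}&=\gamma^{QQ}+\rho\,\gamma^{GQ}&&\text{is diagonal in the basis }\lambda=\tfrac32-b,\\
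\gamma^{++}&=\gamma^{GG}-\gamma^{GQ}\rho&&\text{is diagonal in the basis }\lambda=\tfrac52 .
\end{aligned}\tag{16}
$$
Apart from forward input, only $\gamma^{GQ}$ remains to be calculated.

The same argument applies to gluon transversity, which does not mix with quarks. Its off-diagonal terms $n_f^{L-1}$ vanish for every $L$.

## 5. All-order residues.

### 5.1. Quark sector.

Let $z_{12}^\alpha=\bar\alpha z_1+\alpha z_2$. For a test function $\varphi$ define
$$
\begin{aligned}
L_1\varphi&=\int_0^1 d\alpha\,\frac{\bar\alpha^{\mu-1}}{\alpha}\big[\varphi(z_1,z_2)-\varphi(z_{12}^\alpha,z_2)\big],\\
w_1\varphi&=z_{12}\int_0^1 d\alpha\,\frac{\bar\alpha^{\mu-1}}{\alpha}\int_0^1dv\,\big[\varphi(z_{12}^{\alpha v},z_2)-\varphi(z_1,z_2)\big],\\
E\varphi&=\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\,(1-\alpha-\beta)^{\mu-2}\varphi(z_{12}^\alpha,z_{21}^\beta).
\end{aligned}\tag{17}
$$
The operators $L_2$ and $w_2$ follow from $1\leftrightarrow2$. With $\mu=2-b$, the unweighted residue is the known leading kernel [9,10,14]:
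$$
h=4C_FN\Big[L_1+L_2-(\mu-r)^2E+\frac{\mu-1}{\mu}\Big],\tag{18}
$$
$$
N=\frac1{\Pi(b)\Gamma(1-b)}=1-\tfrac53b-\tfrac13b^2+\dots
$$
The rank enters only through the exchange graph, where $\gamma_\nu\gamma_\tau\Gamma\gamma_\tau\gamma_\nu=(d-2r)^2\Gamma$. With $\ell_j=\psi(\mu+j)-\psi(\mu)$, the eigenvalues are
$$
h_j=4C_FN\Big[2\ell_j-\frac{(\mu-r)^2}{(j+\mu-1)(j+\mu)}+\frac{\mu-1}{\mu}\Big].\tag{19}
$$

We now insert the weight $x_-+y_-$ into each graph.

The exchange graph diverges logarithmically, so its pole contains no derivatives of the external fields. The weight is evaluated at their positions, and $E$ becomes $Ez_+$.

The pole of the weighted self-energy is proportional to the anticommutator $\{x_-,\gamma\cdot\partial\}$. It rescales each quark field in proportion to its coordinate. The constant term in (18) is thus multiplied by $z_+$.

The graph joining the first quark to the point $sn$ on the Wilson line is proportional to
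$$
\int_{z_1}^{z_2}ds\int d^dx\,\frac{(n\cdot x)\,\chi(x,s)}{[(x-z_1n)^2]^{\mu}\,[(x-sn)^2]^{1-u}},
$$
where $\chi$ is the quark field times the weight. Since $n^2=0$, one Feynman parameter combines the denominators into $[(x-x_0)^2]^{\mu+1-u}$, with $x_0=(\bar\alpha z_1+\alpha s)n$. The residue at $u=0$ is proportional to
$$
\int_{z_1}^{z_2}ds\int_0^1d\alpha\,\bar\alpha^{\mu-1}\,(n\cdot\partial)\chi(x_0,s).
$$
For $\chi=\varphi$ this is $-L_1\varphi$. For $\chi=(x_-+s)\varphi$, integration by parts in $s$ gives
$$
\int_0^1 d\alpha\,\frac{\bar\alpha^{\mu-1}}{\alpha}\Big[(z_{12}^\alpha+z_2)\varphi(z_{12}^\alpha)-2z_1\varphi(z_1)-\int_{z_1}^{z_2}\!ds\,\varphi(\bar\alpha z_1+\alpha s)\Big]=(-L_1z_++w_1)\varphi .
$$
Adding all graphs, we find
$$
h^-=h\,z_+-4C_FN\,(w_1+w_2).\tag{20}
$$

The first relation in (12) implies $[\mathbb S_{3/2-b},h(b')]=(b-b')[h(b'),z_+]$, which cancels the denominator in (10). The generator to all loops is therefore
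$$
\mathbb S=\mathbb S_{3/2-\epsilon_*}+\frac a2h(b)\,z_+-\frac{a}{2b}\int_0^bdb'\,[h(b'),z_+]-2C_FaN(w_1+w_2)+O(n_f^{-2}).\tag{21}
$$
The last term is the same for all three Dirac structures. This extends the one-loop universality observed in [3].

### 5.2. Mixed channel.

At order $1/n_f$ the quark matrix element of ${\cal O}^G$ is a single triangle graph with a chain in each gluon line. The case of one bubble was treated in [2].

With $k_1$ and $k_2$ bubbles, the propagator powers are raised by $\delta_i=k_i\epsilon$. Put $k=k_1+k_2$ and $u=(k+1)\epsilon$. Write the graph as $a_0(-t)^k\,\Psi(\epsilon,u,\delta_2)/u$, where $\Psi$ includes $\Pi^k$ and is regular at the origin. In contrast to the forward case, it depends on $\delta_2$ at fixed $u$.

Faulhaber's formula gives
$$
\sum_{k_2=0}^k\delta_2^m=\epsilon^m\,\frac{B_{m+1}(k+1)-B_{m+1}}{m+1}.
$$
This is $k+1$ times a polynomial in $\epsilon$ and $u$, whose value at $u=0$ is $\epsilon^mB_m$. Here $B_m$ are the Bernoulli numbers, with $B_1=-\frac12$. Consequently $\sum_{k_2}\Psi=(k+1)\tilde\Psi(\epsilon,u)$ with a regular $\tilde\Psi$, and
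$$
\tilde\Psi(\epsilon,0)=\langle\Psi(\epsilon,0,\delta_2)\rangle,\qquad\langle\delta_2^m\rangle=\epsilon^mB_m,\qquad \delta_1=-\epsilon-\delta_2 .\tag{22}
$$
Like the original sum, this average is symmetric under $\delta_1\leftrightarrow\delta_2$.

Including the factor $1/(1-b/\epsilon)=\epsilon t/b$ from (15), the sum of all graphs is
$$
\frac{a\epsilon}{b^2}\sum_{n\ge2}(-t)^n\tilde\Psi\big(\epsilon,(n-1)\epsilon\big).
$$
If the sum started at $n=1$, it would have no poles, by (7). The poles therefore come from the compensating term $a\epsilon\tilde\Psi(\epsilon,0)/[b(\epsilon-b)]$. They are removed by the counterterm $-a\tilde\Psi(b,0)/(\epsilon-b)$, whose simple pole gives
$$
\gamma^{GQ}=-2a\,\partial_b\big[b\,\tilde\Psi(b,0)\big].\tag{23}
$$

To find the residue, take external momenta $y\bar n$ and $\bar y\bar n$, with spinors annihilated by $\gamma\cdot\bar n$. Let $q$ be the internal quark momentum. The gluons then carry plus momenta $v=y-q_+$ and $\bar v$. Omitting terms odd in $q_\perp$, the numerator is
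$$
\begin{aligned}
&(\bar v\gamma_\tau-q_\tau\gamma_+)\,\gamma\!\cdot\! q\,(v\gamma_\nu+q_\nu\gamma_+)\\
&\qquad\to\gamma_+\big[-v\bar v\,q_-\gamma_\tau\gamma_\nu+\bar v\,q_\nu\gamma_\tau\,\gamma\!\cdot\! q_\perp-v\,q_\tau\,\gamma\!\cdot\! q_\perp\gamma_\nu-2q_+q_\nu q_\tau\big].
\end{aligned}
$$
It multiplies the vertex $6C^{5/2}_{j-1}(2v-1)=C_j'(v)$, where $C_j(v)\equiv C_j^{3/2}(2v-1)$.

Give the gluons Feynman parameters $\alpha,\beta$ and shift $q$, so that $v=\bar\alpha y+\beta\bar y$. The pole comes from the terms quadratic in the shifted momentum. In these, $q_\nu q_\tau\to\delta_{\nu\tau}q^2/d$ and $q_-\to-(q^2/d)\partial_v$. The coefficient of $q^2/d$ is
$$
\gamma_+\Big\{\gamma_\tau\gamma_\nu\frac{\partial_v[(v\bar v)^2C_j']}{v\bar v}-2\delta_{\nu\tau}(y-v)C_j'\Big\}
=-\gamma_+\big\{j(j+3)\gamma_\tau\gamma_\nu C_j+2\delta_{\nu\tau}(y-v)C_j'\big\}.
$$

Now $(y-v)C_j'=-(\alpha\partial_\alpha+\beta\partial_\beta)C_j$. Integration by parts against the Feynman weight $\alpha^{\delta_1}\beta^{\delta_2}$ turns this into $(2+\delta_1+\delta_2)C_j$ plus a boundary term at $\alpha+\beta=1$. This structure contributes only in channel $V$, where $j$ is odd. The boundary term is then antisymmetric in $\delta_1\leftrightarrow\delta_2$ and cancels in the average.

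At $u=0$ the momentum integral and the Feynman prefactor combine to $\Gamma(\mu+1)/[d\,\Gamma(\mu)]=\frac12$, independently of $\epsilon$. Normalizing to (1), we obtain
$$
-2\tilde\Psi_{jk}(b,0)=-4C_F\,\frac{p_j(b)}{\Pi(b)}\,K_{jk}(b),\tag{24}
$$
$$
p^V_j(b)=(1-b)(j^2+3j+4-2b),\qquad p^A_j(b)=j(j+3).
$$
The factor $1-b$ is the transverse trace. The matrix $K$ is defined by
$$
\sum_kK_{jk}C_k(y)=\Big\langle\int_0^1\!d\alpha\int_0^{\bar\alpha}\!d\beta\,\frac{\alpha^{\delta_1}\beta^{\delta_2}}{\Gamma(1+\delta_1)\Gamma(1+\delta_2)}\,C_j(\bar\alpha y+\beta\bar y)\Big\rangle_{\epsilon=b}.\tag{25}
$$

## 6. Gegenbauer moments of the kernels.

We begin with (25). Writing $v=(1-\alpha-\beta)y+\beta$ and using Dirichlet's integral, we find
$$
v^m\mapsto\frac{m!}{\Gamma(m+3-b)}\sum_{i=0}^me_{m-i}\,y^i,\qquad e_i=\frac{\langle(1+\delta_2)_i\rangle}{i!}.
$$
The $e_i$ are polynomials in $b$, generated by
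$$
\sum_{i\ge0}e_i\,\xi^i=\frac{-b\ln(1-\xi)}{(1-\xi)\,[(1-\xi)^{-b}-1]} .
$$
Expanding $C_j$ in powers, and the powers back in $C_k$, gives for even $j-k$
$$
K_{jk}=(2k+3)\sum_{m=k}^j\frac{(-1)^{m-k}(j+m+2)!}{(j-m)!\,(m+1)!\,\Gamma(m+3-b)}\sum_{i=k}^m\frac{i!\,(i+1)!\;e_{m-i}}{(i-k)!\,(i+k+3)!}.\tag{26}
$$
For example, $K_{20}=b(3-4b)/\Gamma(5-b)$ and $K_{31}=\frac53b(3-5b)/\Gamma(6-b)$.

Next consider $w_2$ in the basis $\lambda=\mu-\frac12$. Write the polynomials as $P(x)$ with $x=1-2\bar y$. From (17),
$$
L_2:\ \bar y^m\mapsto\ell_m\bar y^m,\qquad w_2:\ \bar y^m\mapsto[m-(m+\mu-1)\ell_m]\,\bar y^{m-1}.
$$
These two rules combine into
$$
w_2P=2\partial_x(L_2P-P)+\frac{2(\mu-1)}{x-1}\,L_2P ,\tag{27}
$$
and $L_2P$ vanishes at $x=1$.

Direct differentiation of (17) gives $[\mathbb S_\lambda,L_2]=z_{12}$. By (2) and (3),
$$
(L_2)_{jm}=\ell_j\delta_{jm}-\frac{4(m+\lambda)}{\omega_{jm}}\,\theta^o_{jm}.
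$$
With $c_m=C_m^\lambda(1)=(2\lambda)_m/m!$, we also have
$$
\frac{C^\lambda_m(x)-c_m}{x-1}=\sum_{k<m}\frac{k+\lambda}{\mu-1}\Big(\frac{c_m}{c_k}-1\Big)C^\lambda_k(x).
$$
Indeed, both $c_m$ and $1$ solve the three-term recurrence at $x=1$, and the coefficient shown has the correct values at $m=k$ and $m=k+1$.

Insert these formulae into (27) and use $(w_1)_{jk}=(-1)^{j-k}(w_2)_{jk}$. The result is $(w_1+w_2)_{jk}=4(k+\lambda)\Omega_{jk}\theta^e_{jk}$, where
$$
\Omega_{jk}=\ell_j\Big(\frac{c_j}{c_k}-1\Big)-\sum_{m=k+1,\,k+3,\dots}^{j-1}\frac{4(m+\lambda)}{\omega_{jm}}\Big(\frac{c_m}{c_k}+1\Big).\tag{28}
$$
At $b=0$, the quantity $4C_F(2k+3)\Omega_{jk}$ is the one-loop matrix ${}^{QQ}w_{jk}$ of [3].

## 7. Anomalous dimensions to all loops.

### 7.1. Singlet sector.

Equations (16), (23) and (24) give, for $j>k$ and up to $O(n_f^{-2})$,
$$
\gamma^{GQ}_{jk}=-4C_Fa\,\frac{\partial}{\partial b}\left[\frac{b\,p_j(b)\,K_{jk}(b)}{\Pi(b)}\right],\tag{29}
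$$
$$
\gamma^{GG}_{jk}=\gamma^{GQ}_{jk}\,\rho_k,\tag{30}
$$
$$
\gamma^{QQ}_{jk}=R_{3/2-b}\big[{\rm diag}\,\gamma^-\big]_{jk}-\rho_j\,\gamma^{GQ}_{jk}.\tag{31}
$$
The first two need no further input. In particular, the off-diagonal gluon–gluon entry has no term $C_An_f^{L-1}$ at any order.

The third contains the forward combination $\gamma^-_j=\gamma_j^{QQ}+\rho_j\gamma_j^{GQ}$. In channel $A$, the three-loop forward results [15], taken in the scheme of section 2, determine (31) through four loops. In channel $V$, Gracey's all-order result [16] reads
$$
\gamma_j^-=a\,h_j-2C_FaN\,\frac{\Gamma(j)\Gamma(2\mu)}{\Gamma(2\mu+j)}\,
\frac{(j^2+3j+2\mu)^2-2b\,[\,j(j+1)(2j+2\mu-1)+2(j+\mu)]}{(j+\mu-1)(j+\mu)} .
$$

The expansion of (29) through three loops is derived in the appendix:
$$
\gamma^{GQ}_{jk}=-4C_Fa\,\frac{(2k+3)\,p_j}{J_jJ_k}\Big\{2b+3b^2\Big[Y_{jk}-\frac53+\frac{p_j'(0)}{p_j}\Big]+O(b^3)\Big\},\tag{32}
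$$
$$
Y_{jk}=S_1(j)+\frac1{j+2}-\frac{(J_j+J_k)A_{jk}+4J_k\Delta_{jk}}{3(J_j-J_k)} .\tag{33}
$$
Here $\Delta_{jk}=S_1(j+1)-S_1(k+1)$ and, as in [3],
$$
A_{jk}=S_1\big(\tfrac{j+k+2}2\big)-S_1\big(\tfrac{j-k}2\big)+2S_1(j-k)-S_1(j+1).
$$

The first term of (32) agrees with the two-loop result [3] for all $j,k$. For the coefficient of $a^3n_f^2$ in channel $V$, with $C_F=4/3$, our formulae give:

| $(j,k)$ | $Y_{jk}$ | $\gamma^{GQ}_{jk}$ | $\gamma^{GG}_{jk}$ | $\gamma^{QQ}_{jk}$ |
|---|---|---|---|---|
| (3,1) | 37/60 | 628/45 | 628/45 | 1547/675 |
| (5,1) | 167/140 | 112304/11907 | 112304/11907 | 0.3968 |
| (5,3) | 109/420 | 10072/1225 | 27698/18375 | 1.5484 |
| (7,3) | 347/360 | 23041/4050 | 253451/243000 | 0.9061 |
| (7,5) | −431/2520 | 3472391/535815 | 38196301/75014100 | 1.3565 |

All fifteen values agree with [8], where they were extracted from three-loop two-point functions. This comparison tests the Bernoulli average (22) through $B_2$.

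At four loops, the lowest entries are
$$
\gamma^{GQ}_{31}\big|_{a^4n_f^3}=\gamma^{GG}_{31}\big|_{a^4n_f^3}=\frac{187448}{54675},\qquad
\gamma^{QQ}_{31}\big|_{a^4n_f^3}=\frac{329071}{164025}.
$$

### 7.2. Non-singlet sector.

Combining (14), (20) and (28), we obtain for $r=1,2,3$
$$
\begin{gathered}
\gamma=R_{3/2-\epsilon_*}\big[{\rm diag}\,\gamma_j\big]+a^2R_{3/2-b}[U]+a\,[h(b),X]+O(n_f^{-3}),\\[4pt]
U_{jk}=\theta^e_{jk}\,\frac{2(k+\lambda)}{\omega_{jk}}\,(h_j-h_k)\big(h_j+4C_FN\,\Omega_{jk}\big),\qquad\lambda=\tfrac32-b .
\end{gathered}\tag{34}
$$
Here $h(b)=R_{3/2-b}[{\rm diag}\,h_j]$, and $X$ is the series (10).

At $L$ loops, the off-diagonal part of (34) needs only the two highest powers of $n_f$ in $\gamma_j$ and in the $\beta$-function, through $L-1$ loops. The four-loop forward results [17] thus make it explicit through five loops for vector operators of any spin.

As an example take $r=1$ and $(j,k)=(2,0)$, the mixing of the second Gegenbauer moment of the pion distribution amplitude. Here $\gamma_0=0$ and $\Omega_{20}=-(2\mu+1)/\mu$. Equation (34) becomes $\gamma_{20}=-c\,\gamma_2$, with
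$$
\begin{aligned}
c&=\frac{3\epsilon_*}{5-2\epsilon_*}+\frac{15a}{2(5-2b)}\Big[\frac{4C_FN}{2-b}-\frac{h_2(b)}{5-2b}+\frac1b\int_0^b\frac{h_2(b')\,db'}{5-2b'}\Big]\\
&=\frac{3\epsilon_*}{5-2\epsilon_*}+C_Fa\Big(3-\frac{257}{240}b-\frac{14401}{10800}b^2+\dots\Big).
\end{aligned}
$$
For three colours, $\beta_1=102-\frac{38}3n_f$ and $\beta_2=\frac{325}{54}n_f^2+O(n_f)$. The forward input is (see [18], whose normalization is half of ours)
$$
\gamma_2=\tfrac{100}9a+\big(\tfrac{34450}{243}-\tfrac{830}{81}n_f\big)a^2-\Big[\tfrac{2569}{729}n_f^2+\big(\tfrac{967495}{4374}+\tfrac{4000}{27}\zeta_3\big)n_f+O(n_f^0)\Big]a^3+\dots
$$
We obtain
$$
\begin{aligned}
\gamma_{20}={}&a^2\Big(\frac{260}9-\frac{40}9n_f\Big)+a^3\Big(\frac{236}{81}n_f^2-\frac{28700}{243}n_f+O(n_f^0)\Big)\\
&+a^4\Big[\frac{1594}{729}n_f^3+\Big(\frac{759481}{6561}+\frac{1600}{27}\zeta_3\Big)n_f^2+O(n_f)\Big]+\dots
\end{aligned}
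$$
The first line agrees with the known result [6]. The four-loop $n_f^2$ term is new.

## 8. Conclusion.

We have extended the two-loop off-diagonal matrix of [3] to all loops and all spins for two classes of terms. For three of the four singlet entries we found the highest power of $n_f$. For non-singlet operators we found the conformal anomaly (21), and from it the second-highest power. In both cases the only new diagrammatic input is the residue of a one-loop graph with shifted propagator powers.

The entry $\gamma^{QG}$ remains open even at the highest power of $n_f$. The $1/n_f$ singlet anomaly does not drop out of its constraint, and finding it requires genuine two-loop graphs. The terms obtained here should also not be taken as a numerical approximation at physical $n_f$. They are exact parts of the perturbative coefficients, which any complete three-loop singlet or four-loop non-singlet calculation must reproduce.

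## A. Expansion of the matrix $K$.

Before averaging, (25) is the light-ray operator
$$
\varphi\mapsto\iint d\alpha\,d\beta\,\alpha^{\delta_1}\beta^{\delta_2}\varphi(z_{12}^\alpha,z_{21}^\beta),
$$
up to normalization. In the variables $s_1=z_{12}^\alpha$ and $s_2=z_{21}^\beta$, its kernel is $(z_1-s_1)^{\delta_1}(s_2-z_2)^{\delta_2}z_{12}^{-2-\delta_1-\delta_2}$. The Möbius covariance of this product gives
$$
(\mathbb S_{3/2}+\delta_2z_1+\delta_1z_2)\,K=K\,(\mathbb S_{3/2}+\delta_1z_1+\delta_2z_2).
$$
Put $\delta_{1,2}=\sigma\pm\eta$ and $\hat K=\Gamma(1+2\sigma)K$. For $\lambda=\frac32$ we have $\omega_{jk}=J_j-J_k$, and
$$
\omega_{jk}\hat K_{jk}=\sigma[z_+,\hat K]_{jk}-\eta\{z_{12},\hat K\}_{jk},\qquad
\hat K_{jj}=\frac{j!}{(1+2\sigma)_{j+2}} .
$$

We solve this by iteration, using (2). Superscripts label the Taylor coefficients. At first order,
$$
\hat K^\sigma_{jk}=-\frac{2(2k+3)}{J_jJ_k}\theta^e_{jk},\qquad
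\hat K^\eta_{jk}=-\frac{2(2k+3)(J_j+J_k)}{J_jJ_k\,\omega_{jk}}\theta^o_{jk}.
$$
At second order, for even $j-k$,
$$
\hat K^{\sigma\sigma}_{jk}=\frac{4(2k+3)}{J_jJ_k}\Big[\frac{J_jS_1(k+2)-J_kS_1(j+2)+j-k}{\omega_{jk}}+{\sum_m}^{e}\,\frac{2m+3}{J_m}\Big],
$$
$$
\hat K^{\eta\eta}_{jk}=\frac{4(2k+3)}{\omega_{jk}}{\sum_m}^{o}(2m+3)\Big[\frac2{J_k\omega_{mk}}+\frac2{J_j\omega_{jm}}-\frac{\omega_{jk}}{J_jJ_kJ_m}\Big].
$$
The sums run over $k<m<j$, with $m-k$ even or odd as indicated. Partial fractions give
$$
{\sum}^e\,\frac{2m+3}{J_m}=S_1(j)-S_1(k+2),\qquad {\sum}^o\,\frac{2m+3}{J_m}=\Delta_{jk},
$$
$$
{\sum}^o\,\frac{2m+3}{\omega_{jm}}=\frac{A_{jk}}2,\qquad {\sum}^o\,\frac{2m+3}{\omega_{mk}}=\frac{A_{jk}+\Delta_{jk}}2 .
$$

The average (22) sets $\sigma=-b/2$, $\langle\eta\rangle=0$ and $\langle\eta^2\rangle=-b^2/12$. Therefore
$$
\langle\hat K_{jk}\rangle=\frac{2k+3}{J_jJ_k}\big(b+b^2Y_{jk}+\dots\big),
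$$
with $Y_{jk}$ as in (33). Since $K/\Pi=N\hat K$, Eq. (32) follows.

## References

[1] D. Müller, Phys. Rev. D 49 (1994) 2525.

[2] A.V. Belitsky, D. Müller, hep-ph/9802411.

[3] A.V. Belitsky, D. Müller, Nucl. Phys. B 537 (1999) 397, hep-ph/9804379.

[4] V.M. Braun, A.N. Manashov, Eur. Phys. J. C 73 (2013) 2544.

[5] V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, JHEP 03 (2016) 142.

[6] V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, JHEP 06 (2017) 037.

[7] V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, arXiv:2101.01471; A.N. Manashov, S. Moch, L.A. Shumilov, arXiv:2407.12696; L.-B. Chen, Y. Ji, B.-X. Shi, Y.-M. Wang, arXiv:2611.38840.

[8] V.M. Braun, K.G. Chetyrkin, A.N. Manashov, arXiv:2205.08228.

[9] S.V. Mikhailov, hep-ph/9706326; P. Gosdzinsky, N. Kivel, Nucl. Phys. B 521 (1998) 274; A.V. Belitsky, D. Müller, hep-ph/9709379.

[10] S. Van Thurenhout, S. Moch, arXiv:2206.04517; S. Van Thurenhout, arXiv:2309.16236.

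[11] S.A. Larin, Phys. Lett. B 303 (1993) 113.

[12] V.M. Braun, A.N. Manashov, S. Moch, M. Strohmaier, Phys. Lett. B 793 (2019) 78; JHEP 02 (2019) 191.

[13] A. Palanques-Mestre, P. Pascual, Commun. Math. Phys. 95 (1984) 277; M. Beneke, V.M. Braun, Nucl. Phys. B 426 (1994) 301.

[14] J.A. Gracey, Phys. Lett. B 322 (1994) 141.

[15] S. Moch, J.A.M. Vermaseren, A. Vogt, Nucl. Phys. B 889 (2014) 351; J. Blümlein, P. Marquard, C. Schneider, K. Schönwald, arXiv:2111.12401.

[16] J.A. Gracey, hep-th/9609164, Eq. (14).

[17] J. Davies, A. Vogt, B. Ruijl, T. Ueda, J.A.M. Vermaseren, arXiv:1610.07477; T. Gehrmann, A. von Manteuffel, V. Sotnikov, T.-Z. Yang, arXiv:2604.09534.

[18] V.N. Velizhanin, arXiv:1411.1331.
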